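\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathfrak V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{The Algebra of Observables of the Closed Bosonic Nambu-Goto String: The Generation of All Strata by Quadratic Invariants for Light-Like and Time-Like Energy-Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson algebra of classical observables of the closed bosonic Nambu-Goto string is shown to be generated, in all strata, by the invariants which are quadratic in the truncated tensors. This holds for light-like energy-momentum in $d\ge4$ dimensions and for time-like energy-momentum in $d\ge3$ dimensions. It proves the quadratic generation hypothesis, on which the quantization of Meusburger and Rehren depends. Beyond the first stratum the little group acts trivially on the space of new generators, and each odd stratum $l\ge3$ requires at least $\lfloor (l+3)/6\rfloor$ of them. The Lie algebra of all truncated tensors, by contrast, is finitely generated.
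\end{abstract}

\section{Introduction}

The closed bosonic string in $d$-dimensional Minkowski space has an infinite family of reparametrization invariant charges $\Z^{(K)}_{\mu_1\dots\mu_N}$ \cite{P82,PR}. They are polynomials of degree $K$ in the truncated tensors, which form a Lie algebra under a modified Poisson bracket. We keep one chirality, use complex coefficients and fix the energy-momentum $P\neq0$. The charges then form a Poisson algebra graded by $l=N-K-1$:
\[
h_P=\C\oplus\bigoplus_{l\ge0}\V^{(l)},\qquad
\{\V^{(l)},\V^{(l')}\}\subset\V^{(l+l')},\qquad
\V^{(l)}\cdot\V^{(l')}\subset\V^{(l+l'+1)}.
\]
For $l\ge2$ let $H_l$ be the quotient of the stratum $\V^{(l)}$ by the part obtainable from lower strata through products and brackets. Its dimension $\varepsilon_l$ is the number of new generators in degree $l$.

For the massive string each odd stratum contains a new generator, the exceptional element \cite{PR}. Pohlmeyer conjectured that in $3+1$ dimensions these elements, together with $\V^{(0)}$ and $\V^{(1)}$, generate $h_P$ \cite{P99}. He later reported that one further generator is needed at $l=9$ \cite{P06}. In the same paper he raised the possibility of infinitely many infinite series of generators, and announced without proof that the generators beyond the first stratum can be taken to be $O(3)$ scalars. He also conjectured that the Lie algebra of truncated tensors is finitely generated; see \cite{Ha} for a later study of that algebra. Meusburger and Rehren \cite{MR} quantized the massive algebra under the \emph{quadratic generation hypothesis}, which says that the invariants with $K=2$ generate. The evidence for it has come from computations in low degrees \cite{MR,BM}. For the massless string, Schneider \cite{S} gave a presentation in $3+1$ dimensions through the second stratum and found $\varepsilon_2=0$.

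In the present paper the question of generators is treated in all strata. Throughout, $P$ is either light-like with $d\ge4$ or time-like with $d\ge3$. The main result is the quadratic generation property (Theorem~\ref{quad}). On the way we prove the finite generation conjecture (Theorem~\ref{fin}) and show that the little group acts trivially on every $H_l$ (Theorem~\ref{triv}). We then prove $\varepsilon_l\ge\lfloor(l+3)/6\rfloor$ for odd $l\ge3$ (Theorem~\ref{odd}). Finally, the quantization of \cite{MR} is made unconditional and extended to the massless string.

\section{An Algebraic Basis and the Lie Algebra of Its Linear Parts}

We regard the indices of a basis of complexified Minkowski space as letters. The basis is chosen such that $P_a=\delta_{a,p}$ for one letter $p$, and such that the metric has the following form.
\begin{itemize}
\item Massive case: there are $d-1$ further letters, called \emph{transverse}. The metric is diagonal, with $\eta_{pp}\ne0$ and $\eta_{cc}=1$ for transverse $c$.
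\item Massless case: there are $d-2$ transverse letters and one further letter $q$. The non-zero coefficients are $\eta_{pq}=\eta_{qp}=1$ and $\eta_{cc}=1$ for transverse $c$. The letters $p,q$ are the indices $\circ,\times$ of \cite{S}.
\end{itemize}
Two distinct transverse letters $x,y$ are fixed from now on.

We recall the algebra of truncated tensors from \cite{PR}; see also \cite[Sect.~4]{MR} and \cite[Sect.~2]{BM}. The component belonging to a word $w$ of length $|w|$ is written $R_w$, and this notation is extended linearly. Powers such as $y^m$ denote words, $\sh$ is the shuffle product, and $\bar w$ is $(-1)^{|w|}$ times the reversed word. The only relations are $R_{u\sh v}=0$ for non-empty $u,v$. They imply
\begin{equation}\label{root}
R_{\bar w}=-R_w,\qquad R_{uav}=R_{(u\sh\bar v)a}\quad(a\text{ a letter}).
\end{equation}
Let $\fr=\bigoplus_{l\ge0}\fr_l$, where $\fr_l$ is spanned by the $R_w$ with $|w|=l+2$. Put
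\[
\partial_aw=\sum_{w=uav}u\sh\bar v .
\]
Expanding a nested commutator shows that
\begin{equation}\label{comm}
\text{coefficient of $b_1\dots b_k$ in }\partial_aw
\;=\;\text{coefficient of $w$ in }[b_1,[\dots,[b_k,a]\dots]].
\end{equation}
The map $\partial_a$ annihilates shuffles of non-empty words and is therefore defined on $\fr$. Apart from an overall factor $2$, which we drop, the modified Poisson bracket is
\begin{equation}\label{br}
\{\xi,\zeta\}=\sum_{a,b}\eta_{ab}\langle\partial_a\xi,\partial_b\zeta\rangle,
\qquad \langle\varphi,\psi\rangle:=-R_{\varphi\bar\psi}.
\end{equation}
By (\ref{root}), the pairing is antisymmetric and $\langle\varphi,vc\rangle=R_{(\varphi\sh v)c}$. In particular $\{R_{ab},\cdot\}$ acts on words as the derivation
\begin{equation}\label{rot}
c\longmapsto\eta_{ac}\,b-\eta_{bc}\,a .
\end{equation}
We write $J=\{R_{yx},\cdot\}$ for the rotation $y\mapsto x$, $x\mapsto-y$.

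The Poisson algebra $h_P\subset S(\fr)$ is spanned by the invariants
\[
\Z^{(K)}_w=\frac1{K!}\sum_{w'}\ \sum_{w'=w_1\cdots w_K}R_{w_1}\cdots R_{w_K}.
\]
Here $w'$ runs over the $|w|$ cyclic rotations of $w$, the $w_i$ are non-empty, and $R_a=\delta_{a,p}$ for a single letter. A word of length at least two is called \emph{admissible} if it neither begins nor ends with $p$. Let $\fg\subset\fr$ be spanned by the $R_w$ with $w$ admissible, and let $\lambda(f)\in\fr$ be the linear part of $f\in S(\fr)$.

\begin{proposition}\label{basis}
One has $\lambda(h_P)=\fg$. Homogeneous invariants whose linear parts form a basis of $\fg$ generate $h_P$ freely under multiplication.
\end{proposition}

This is the theorem on standard invariants \cite[Prop.~17]{PR}, proved in \cite{P06} and carried over to the massless case in \cite{S}. A short proof for all $d$ is given in the appendix.

It follows that $\lambda$ is a Lie homomorphism from $\bigoplus_{l\ge0}\V^{(l)}$ onto $\fg$, and that its kernel is spanned by products. Thus $\fg$ is a subalgebra of $\fr$. By induction on the degree, homogeneous invariants generate the Poisson algebra $h_P$ if and only if their linear parts generate $\fg$. Moreover,
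\[
H_l\cong\fg_l/\fd_l,\qquad\text{where }\ \fd:=\sum_{i,j\ge1}\{\fg_i,\fg_j\}
\]
is an ideal of $\fg$. The subalgebra $\fg_0$ is the complexified Lie algebra of the little group.

Letters other than $y$ and $p$ will be called \emph{spectators}. Two facts are used repeatedly. First, $\fr$ and $\fg$ are graded by the number of occurrences of each letter. Second, let $w$ be admissible and contain the spectator $c$. Then (\ref{root}) expresses $R_w$ through admissible rearrangements of $w$ which end in $c$.

\section{The Subalgebra Generated by the Zeroth and First Stratum}

We split the bracket as $\{\,,\}=\{\,,\}_y+\{\,,\}'$, where $\{\xi,\zeta\}_y=\langle\partial_y\xi,\partial_y\zeta\rangle$. The remainder $\{\,,\}'$ removes two letters different from $y$. We order the letters such that $x$ is the smallest and $y$ the largest. Words of equal length are compared lexicographically, \emph{reading from the right}.

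\begin{lemma}\label{red}
Let $w=y^mcv$, where $m\ge0$, $c\neq y$ is a letter and $v$ is non-empty. Then
\begin{equation}\label{tri}
\{R_{y^{m+1}c},R_{yv}\}=R_w+\sum R_{w'}+\{R_{y^{m+1}c},R_{yv}\}' .
\end{equation}
Each $w'$ is a rearrangement of $w$ which begins with $y$ and is smaller than $w$. If $w$ is admissible and ends in a spectator, the same holds for $yv$ and all $w'$. In that case $R_{y^{m+1}c}$ and the last term of (\ref{tri}) lie in $\fg$.
\end{lemma}

\begin{proof}
We have $\partial_y(y^{m+1}c)=-\sum_{i+j=m}(-1)^j\,y^i\sh cy^j$. The coefficient of $y^{m-k}cy^k$ in the sum is $\sum_j(-1)^j\binom kj=\delta_{k,0}$. Hence
\begin{equation}\label{der}
\partial_y(y^{m+1}c)=-y^mc .
\end{equation}
Using antisymmetry and (\ref{root}), we obtain
\begin{equation}\label{act}
\{R_{y^{m+1}c},R_{yv}\}_y=\sum_{yv=uyv'}R_{(u\sh\overline{v'}\sh y^m)c}
=\sum_{yv=uyv'}R_{(u\sh y^m)cv'} .
\end{equation}
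The term with $u$ empty is $R_w$. In every other term $u$ begins with $y$, and $w$ ends in $yv'$ whereas the new words end in $cv'$. These words are therefore smaller. If $w$ ends in a spectator, $v'$ is never empty and the last letter is preserved.

If $w$ is admissible and $c=p$, then $m\ge1$ and $R_{y^{m+1}p}=-R_{y^mpy}/(m+1)\in\fg$. For $c\ne p$ the word $y^{m+1}c$ is admissible. The last term of (\ref{tri}) lies in $\fg$ because all the other terms do.
\end{proof}

Let $\fu$ be the subalgebra generated by $\fg_0+\fg_1$. Since $\fg_0+\fg_1+\fd$ is a subalgebra, $\fu_l\subset\fd$ for $l\ge2$.

\begin{lemma}\label{loc}
$R_{y^nc}\in\fu$ for all letters $c\ne y$ and all $n\ge1$, except for $R_{yp}$.
\end{lemma}

\begin{proof}
For $n\le2$ these elements lie in $\fg_0+\fg_1$. Let $n\ge3$ and assume the claim for smaller exponents. By symmetry it then also holds with $x$ and $y$ exchanged. Put $B_i=R_{(x^i\sh y^{n-i})c}$. We have to show $B_0\in\fu$.

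For $c\neq x$ this follows from the identities
\[
\{R_{y^{n-1}x},R_{xxc}\}=-B_1,\qquad
\{R_{xxy},R_{y^{n-1}c}\}=-B_2,\qquad
JB_1=2B_2-nB_0,
\]
which are consequences of (\ref{br}), (\ref{rot}) and (\ref{der}).

Now let $c=x$. In the massless case $B_0=\{R_{qx},R_{y^np}\}\in\fu$. In the massive case
\[
\{R_{y^{n-i}p},R_{x^{i+1}p}\}=\eta_{pp}B_i\quad(1\le i\le n-2),\qquad
JB_1=2B_2-(n-1)B_0 .
\]
This settles $n\ge4$. For $n=3$ it gives $B_2-B_0\in\fu$, and we use in addition
\[
\{R_{xxy},R_{yyx}\}=-\langle xy,yy\rangle-\langle xx,yx\rangle=-B_0-B_2.\qedhere
\]
\end{proof}

\begin{theorem}\label{fin}
For $d\ge3$ the Lie algebra $\fr$ is generated by $\fr_0+\fr_1$.
\end{theorem}

\begin{proof}
The algebra $\fr$ does not depend on $P$, so we may use the massive basis. By Lemma~\ref{loc}, the subalgebra generated by $\fr_0+\fr_1$ contains all $R_{y^nc}$. We show that it contains every $R_w$. We use induction on the number $j$ of letters different from $y$ and, for fixed $j$ and length, on the order of words.

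If $j=0$, then $R_w=0$. Otherwise write $w=y^mcv$. The case of empty $v$ is already covered. In (\ref{tri}) the word $yv$ has $j-1$ letters different from $y$, the last term has $j-2$, and the $w'$ are smaller than $w$. Solving for $R_w$ completes the induction.
\end{proof}

Inside $\fg$ this argument needs a spectator at the end of the word, since otherwise some $w'$ may end in $p$. Let $\fn\subset\fg$ be spanned by the admissible words in $y$ and $p$ alone.

\begin{lemma}\label{crit}
Let $\fm\subset\fg$ be a subspace with $\fu+\fn\subset\fm$ and $\{\fu,\fm\}\subset\fm$. Then $\fm=\fg$.
\end{lemma}

\begin{proof}
Apply the same double induction to admissible words. Words without spectators give elements of $\fn$. The others may be assumed to end in a spectator. Then either Lemma~\ref{loc} applies directly, or Lemma~\ref{red} applies and all terms of (\ref{tri}) stay in $\fg$. The left side of (\ref{tri}) lies in $\{\fu,\fm\}$, and the terms on the right other than $R_w$ lie in $\fm$ by induction.
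\end{proof}

\begin{lemma}\label{one}
Let $w$ be admissible with exactly one occurrence of a spectator $c$, all other letters being $y$ or $p$.
\begin{enumerate}
\item[(a)] If $c$ is transverse, then $R_w\in\fu$.
\item[(b)] If $c=q$ and $|w|\ge4$, then $R_w\in\fd+\fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w$ ends in $c$. If $w$ contains no $p$, use Lemma~\ref{loc}. Otherwise write $w=y^mpv$ with $m\ge1$ and apply (\ref{tri}).

(a) Use induction on the number of letters $p$, and then on the order. The word $yv$ has one $p$ fewer. The last term can only arise from $\eta_{pp}$ and has two fewer.

(b) The left side lies in $\fd$: either both entries have positive degree, or $v=q$ and $R_{y^{m+1}p}\in\fu_{|w|-2}\subset\fd$. The last term arises from $\eta_{pq}$ and lies in $\fn$. Now use induction on the order.
\end{proof}

\section{The Action of the Little Group on the New Generators}

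In the massless case the little group is not reductive, and the low strata carry overlapping multiplets \cite{S}. No such multiplets occur among the new generators of the higher strata.

\begin{theorem}\label{triv}
Let $l\ge2$. The little group of $P$, including reflections, acts trivially on $H_l$. This space is spanned by admissible words in $y$ and $p$ with an even number of letters $y$.
\end{theorem}

\begin{proof}
Let $N_l$ be the image of $\fn_l$ in $H_l$. The elements $R_{yc}$, with $c$ a spectator, generate $\fg_0$, because $\{R_{yc},R_{yc'}\}=R_{cc'}$. For transverse $c$, formula (\ref{rot}) and Lemma~\ref{one}(a) show that $R_{yc}$ annihilates $N_l$. In the massive case $\fg_0$ therefore annihilates $N_l$.

In the massless case $R_{yq}$ acts by $y\mapsto q$, $p\mapsto-y$. It preserves $N_l$ by Lemma~\ref{one}(b), so $N_l$ is a $\fg_0$-module. The kernel of this representation is an ideal containing $R_{yx}$. It therefore contains $R_{yq}=-\{R_{yx},\{R_{yx},R_{yq}\}\}$, and again $\fg_0$ annihilates $N_l$.

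Consequently $\fm=\fg_0+\fg_1+\fd+\fn$ satisfies the hypotheses of Lemma~\ref{crit}, and $H_l=N_l$. The reflection $x\mapsto-x$ fixes $\fn$, so the whole little group acts trivially. The rotation $e^{\pi J}$ acts on $\fn$ by $y\mapsto-y$. Hence words with an odd number of letters $y$ vanish in $H_l$.
\end{proof}

This determines the lowest strata. Words of $\fn$ with a single $p$ give multiples of $R_{y^{l+1}p}\in\fd$, and $R_{yp^ly}=0$ for even $l$ by (\ref{root}). Thus $\varepsilon_2=0$, as found in \cite{S}, and $\varepsilon_3\le1$.

For $l=4$ only the letter content $y^4p^2$ remains. In $\fr$ this component has the Lyndon basis $R_{y^4pp},R_{y^3pyp}$ \cite{Re}. The word $y^4pp$ occurs in $[p,(\operatorname{ad}y)^4p]$, whereas no admissible word does. So $R_{y^4pp}\notin\fg$, and the component of $\fg$ has dimension at most one. By (\ref{act}) it contains $\{R_{y^4p},R_{yyp}\}=R_{y^3pyp}+4R_{y^4pp}\ne0$. Hence $\varepsilon_4=0$.

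\section{The Generation of the Algebra by Quadratic Invariants}

For $|w|\ge3$ the linear part of a quadratic invariant is
\[
Q_w:=\lambda(\Z^{(2)}_w)=\sum_{w=upv}R_{vu}.
\]
Let $\fq$ be the span of the $Q_w$ and $\fs$ the subalgebra it generates. We have $Q_{pw}=R_w$ if $w$ contains no $p$, and $Q_{papb}=2R_{apb}$ for $a,b\neq p$. Hence $\fg_0+\fg_1\subset\fq$ and $\fu\subset\fs$.

By Lemma~\ref{crit} it remains to reach $\fn$. We pass through words with two letters $x$, where the quadratic invariants supply the leading terms that are still needed.

\begin{lemma}\label{two}
If $w$ is admissible, contains $x$ exactly twice and otherwise only $y$ and $p$, then $R_w\in\fs$.
\end{lemma}

\begin{proof}
We may assume that $w$ ends in $x$. We use induction on the number of letters $p$, and then on the order. Write $w=y^mcvx$ with $c\in\{p,x\}$.

If $c=p$, apply Lemma~\ref{red}. The word $yvx$ has one $p$ fewer, the last term of (\ref{tri}) has two fewer, and the $w'$ are smaller. All of them contain $x$ twice. Since $R_{y^{m+1}p}\in\fs$, we obtain $R_w\in\fs$.

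If $c=x$, then $v$ is a word in $y$ and $p$. Put $t=y^mpv$. Applying (\ref{root}) to the first of the two letters $x$ gives
\[
Q_{txx}=\sum_{t=upu'}R_{u'xxu}=-\sum_{t=upu'}R_{(u'\sh\bar ux)x}.
\]
We insert $u'\sh\bar ux=\sum_{u'=u_1u_2}(u_1\sh\bar u)\,x\,u_2$ and collect the terms with the same $u_2$. The result is
\begin{equation}\label{key}
Q_{txx}=-\sum_{t=t_1t_2}R_{\overline{\partial_pt_1}\,x\,t_2\,x}.
\end{equation}
By (\ref{comm}) and $[p,p]=0$, no word in $\partial_pt_1$ ends in $p$. So all words on the right of (\ref{key}) are admissible rearrangements of $w$.

The shortest prefix with $\partial_pt_1\ne0$ is $t_1=y^mp$, and it contributes $-(-1)^mR_w$. For a longer prefix, $t_2$ is a proper suffix of $v$. The resulting words end in $xt_2x$, whereas $w$ ends in $yt_2x$ or $pt_2x$. Since $x$ is the smallest letter, they are smaller than $w$. Thus $R_w\in\fs$.
\end{proof}

\begin{theorem}\label{quad}
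The Poisson algebra $h_P$ is generated by the invariants $\Z^{(2)}_{\mu_1\dots\mu_N}$. It suffices to take those in $\V^{(0)}$ and $\V^{(1)}$ and, for each $l\ge3$, a further $\varepsilon_l$ linear combinations of those in $\V^{(l)}$. These combinations can be chosen invariant under all transverse rotations and reflections.
\end{theorem}

\begin{proof}
Let $\varphi y$ be an admissible word in $y$ and $p$. By (\ref{rot}),
\[
R_{\varphi y}=-JR_{\varphi x}+\sum_{\varphi=uyv}R_{uxvx}.
\]
The first term lies in $\fu$ by Lemma~\ref{one}(a), and the sum lies in $\fs$ by Lemma~\ref{two}. Hence $\fn\subset\fs$. Lemma~\ref{crit} gives $\fs=\fg$, which proves the first statement.

By covariance $\fq$ is stable under $\fg_0$. Therefore $\fq+\fd$ is a subalgebra, and it equals $\fg$. So the span of the quadratic invariants of degree $l$ maps onto $H_l$. Lift a basis of $H_l$ and average over the compact transverse orthogonal group. By Theorem~\ref{triv}, averaging does not change the classes in $H_l$.
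\end{proof}

In \cite{MR} the hypothesis is formulated on the whole mass shell $P^2=m^2>0$. That version follows. Consider the degree $l$ part of the subalgebra generated by the $P_\mu$ and the quadratic invariants. It is a covariant submodule of the free module of all polynomials of degree $l$, which has finite rank over the coordinate ring of the complex mass shell. The complex Lorentz group acts transitively on this shell, so the quotient module is locally free. Membership can thus be tested at each $P$ separately, where Theorem~\ref{quad} applies.

\section{The Strata of Odd Degree}

\begin{theorem}\label{odd}
For odd $l\ge3$ one has $\varepsilon_l\ge\lfloor(l+3)/6\rfloor$. In the massive case the elements
\[
R_{xp^lx}\qquad\text{and}\qquad X_{l,r}=R_{x\,p^{l-1-2r}\,y\,p^{2r-1}\,y\,x},\quad 1\le r\le\frac{l-3}6,
\]
are linearly independent in $H_l$.
\end{theorem}

The proof encodes words by rational functions. This device is known from \'Ecalle's moulds and from multiple zeta values \cite{Ch,GX}. Steps 1 to 4 concern the massive case, and $n$ denotes the number of transverse letters in a word.

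\paragraph{1.~The bracket in terms of rational functions.}
We use symbols $a_1\otimes\dots\otimes a_n\otimes f(\nu_1,\dots,\nu_n)$, with transverse letters $a_i$ and rational $f$, modulo simultaneous relabelling of letters and variables. Put
\[
F(a_1p^{k_1-1}\cdots a_np^{k_n-1})=a_1\otimes\dots\otimes a_n\otimes\prod_{i=1}^n(\nu_1+\dots+\nu_i)^{-k_i}.
\]
For $\nu_i>0$ the fraction is the iterated integral over $\tau_1<\tau_2<\dots<0$ of the forms $e^{\nu_i\tau}d\tau$ for $a_i$ and $d\tau$ for $p$. The product rule for iterated integrals gives $F(\varphi\sh\psi)=F(\varphi)F(\psi)$, with disjoint variables in the two factors.

For an admissible word $w=\varphi a_n$, let $\rho(w)$ be $F(\varphi)$ with the letter $a_n$ appended. Its function is regarded as a function on the hyperplane $\nu_1+\dots+\nu_n=0$. If $w=ua_iv$, then on this hyperplane it equals the function of $F(u)F(\bar v)$. So $F(\partial_aw)$ arises from $\rho(w)$ by deleting, in all possible ways, a letter $a_i=a$ and eliminating $\nu_i$. In particular $n\rho(w)=\sum_{a\neq p}F(\partial_aw)\otimes a$, which shows that $\rho$ is well defined on $\fg$.

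Let $\nu_\varphi$ be the sum of the variables of $\varphi$. The definitions give $\rho(\varphi\bar\psi)=\nu_\varphi F(\varphi)F(\psi)$. Hence the transverse part of the bracket (\ref{br}) of $a_1\otimes\dots\otimes a_n\otimes f$ and $b_1\otimes\dots\otimes b_{n'}\otimes g$ is
\begin{equation}\label{glue}
\sum_{i,j}\eta_{a_ib_j}\;(\text{remaining letters})\otimes\nu_i\,f(\nu)\,g(\nu'),\qquad \nu'_j=-\nu_i .
\end{equation}
The other part of the bracket, proportional to $\eta_{pp}$, preserves the total number of transverse letters.

\paragraph{2.~Two contraction maps.}
For $n=2$ put
\[
\chi_0(a\otimes b\otimes f)=\eta_{ab}\bigl(f(1,-1)+f(-1,1)\bigr).
\]

For $n=4$ let $\cO$ be the ring generated by the $\nu_i^{\pm1}$ on the hyperplane, and let $\cO_j=\cO[(\nu_1+\nu_j)^{-1}]$ for $j=2,3,4$. The space $\cO_2+\cO_3+\cO_4$ is stable under relabelling and contains all functions which occur. In a decomposition $f=f_2+f_3+f_4$, the term $f_3$ is unique modulo $\cO$. With $\gamma=-\alpha-\beta$, we thus obtain a well defined class
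\[
T(f)=\bigl[f_3(\alpha,-\alpha,\beta,-\beta)\bigr]\ \in\
M:=\C[\alpha^{\pm1},\beta^{\pm1},\gamma^{-1}]\big/\C[\alpha^{\pm1},\beta^{\pm1}].
\]
Let $\chi(a_1\otimes\dots\otimes a_4\otimes f)$ be the sum of $\eta_{a_1a_2}\eta_{a_3a_4}T(f)$ over all $24$ relabellings. Both maps are composed with $\rho$ and extended by zero to the other values of $n$. Each term of either map pairs the positions, contracts paired letters and gives paired positions opposite variables.

\paragraph{3.~The values on brackets.}
Put $s_1=\alpha^{-1}+\beta^{-1}+\gamma^{-1}$ and $s_3=(\alpha\beta\gamma)^{-1}$. We claim that for odd $l$
\begin{equation}\label{claim}
\chi_0(\fd_l)=0,\qquad
\chi(\fd_l)\subset\operatorname{span}\{[\gamma\,s_1^is_3^j]:\ i,j\ge0,\ i+3j=l+2\}.
\end{equation}
Admissible words have $n\ge2$, so there are three kinds of contributions.

(i) \emph{A transverse contraction in which one entry has $n=2$.} Write that entry as $a\otimes b\otimes h(\nu)$, where $\nu$ is the variable of $a$ and $h$ is a Laurent polynomial. By (\ref{glue}) it acts on the other entry as the sum over all positions $i$ of the substitutions
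\[
a_i\longmapsto-\nu_i\bigl(\eta_{aa_i}h(-\nu_i)\,b+\eta_{ba_i}h(\nu_i)\,a\bigr).
\]
The factors are Laurent polynomials in $\nu_i$, so they respect the decomposition used in $T$. If position $i$ is paired with $j$, it contributes the factor
\[
-\nu_i\bigl(\eta_{aa_i}\eta_{ba_j}h(-\nu_i)+\eta_{ba_i}\eta_{aa_j}h(\nu_i)\bigr).
\]
Since $\nu_j=-\nu_i$, position $j$ contributes the negative of this. Both $\chi_0$ and $\chi$ vanish.

(ii) \emph{A transverse contraction of two entries with $n=3$.} Here $f$ and $g$ are polynomials in the reciprocals of their variables. A relabelled term of (\ref{glue}) lies in $\cO_j$, where $j$ is the position coming from the same entry as position $1$. It contributes to $T$ only if $j=3$.

In that case the variables of one entry become $\alpha,\beta,\gamma$ in some order, with $\gamma$ at the deleted letter. The variables of the other entry become their negatives. The three metric factors contract the letters of the two entries along the bijection which matches opposite variables. The factor $\nu_i$ of (\ref{glue}) is $\gamma$ if position $1$ comes from the first entry, and $-\gamma$ otherwise.

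For a fixed bijection and a fixed choice of that entry, each of the six orders occurs once. The sum is therefore $\gamma$ times a symmetric polynomial of degree $l+2$ in $\alpha^{-1},\beta^{-1},\gamma^{-1}$. Their second elementary symmetric function vanishes, because $\alpha+\beta+\gamma=0$. This gives the form stated in (\ref{claim}).

(iii) \emph{The $\eta_{pp}$ part of $\{R_{ap^ib},R_{a'p^jb'}\}$ with $i+j=l$.} Its image under $\chi$ is a combination of $\eta_{ab}\eta_{a'b'}$, $\eta_{aa'}\eta_{bb'}$ and $\eta_{ab'}\eta_{ba'}$. It is therefore unchanged by the simultaneous exchange $a\leftrightarrow b$, $a'\leftrightarrow b'$. By (\ref{root}) this exchange multiplies it by $(-1)^{i+j}=-1$. So it vanishes, and (\ref{claim}) is proved.

\paragraph{4.~Comparison of pole orders.}
Along $\gamma=0$, the function $\gamma s_1^is_3^j$ in (\ref{claim}) has a pole of exact order $i+j-1=l+1-2j$. These orders are distinct, and they are at least $(l-1)/3$ because $3j\le l+2$. So every non-zero element of $\chi(\fd_l)$ has pole order at least $(l-1)/3$.

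The function of $X_{l,r}$ is $\nu_1^{-(l-2r)}(\nu_1+\nu_2)^{-2r}(-\nu_4)^{-1}$. Four relabellings contribute to $\chi$, and they give
\[
\chi(X_{l,r})=2\bigl[\gamma^{-2r}\bigl(\alpha^{-(l+1-2r)}+\beta^{-(l+1-2r)}\bigr)\bigr].
\]
As $l+1-2r$ is even, the pole has exact order $2r$, and $2r<(l-1)/3$. Hence no non-trivial combination of these classes lies in $\chi(\fd_l)$. Together with $\chi_0(R_{xp^lx})=2$, this proves the massive case.

\paragraph{5.~The massless case.}
The vector space $\fg$ does not depend on $\eta$, and the bracket is linear in $\eta$. Replace $\eta_{qq}=0$ by $\eta_{qq}=t$. For $t\ne0$, the new letters $p-q/t$ and $q/\sqrt t$ put the metric into massive form, and this change of letters preserves $\fg$. Now $\fd_l$ is the image of a linear map which depends polynomially on $t$. Its dimension at $t=0$ is at most its generic dimension. So $\varepsilon_l$ is at least as large in the massless case as in the massive case. \qed

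\medskip
The bound gives $\varepsilon_3=1$. For the massive string in $3+1$ dimensions it agrees with the counts for $l\le9$ reported in \cite{P06}. That paper suggested that the next additional generator might occur at $l=15$. Theorem~\ref{odd} shows that additional generators occur already at $l=11$ and $l=13$, and that $l=15$ needs at least two besides the exceptional element. Each $r\ge1$ starts an infinite series at $l=6r+3$.

\section{The Quantum Algebra}

We recall the construction of \cite[Prop.~1]{MR}, with $\hbar$ a non-zero number. One adjoins to $\fr$ commuting elements $e_a$ which transform as a vector under $\fr_0$ and commute with $\fr_l$ for $l>0$. With $A\circ B=\frac12(AB+BA)$, the formula
\[
\delta R_{a_1\dots a_N}=e_{a_1}\circ R_{a_2\dots a_N}-e_{a_N}\circ R_{a_1\dots a_{N-1}}
\]
defines a derivation from $U(\fr)$ into the enveloping algebra of the enlarged Lie algebra. The $P_a$ are central and annihilated by $\delta$, so they can be given any numerical values. The quantum algebra is $\hat h_P=\ker\delta$. It is filtered by giving $R_w$ the weight $|w|-1$.

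\begin{corollary}
The associated graded algebra of $\hat h_P$ is $h_P$. Thus every classical observable has a quantum counterpart, and every quantum observable has a classical observable as its leading term.
\end{corollary}

\begin{proof}
We follow the argument of \cite{MR}. The leading part of $\delta$ is the infinitesimal conjugation described in the appendix, whose invariants are $h_P$. So $\operatorname{gr}\hat h_P$ is a Poisson subalgebra of $h_P$.

Read the defining expression of $\Z^{(2)}_w$ in $U(\fr)$. The identity $(e\circ A)\circ B-(e\circ B)\circ A=\frac14[e,[A,B]]$ gives
\[
\delta\Z^{(2)}_w=\frac14\sum_{w'}\sum_{w'=auv}[e_a,[R_u,R_v]],
\]
with $w'$ running over the rotations of $w$. Only $|u|=|v|=2$ can contribute. The sum is then odd under reversal of $w$. It is also a combination of the three cyclic sums of terms $\eta\,\eta\,e$ with five indices, each of which is even under reversal. So it vanishes. Thus $\operatorname{gr}\hat h_P$ contains all quadratic invariants, and Theorem~\ref{quad} completes the proof.
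\end{proof}

A formal deformation of the algebra of invariants can also be obtained by quantizing a quasi-Lie bialgebra \cite{BEH,EH}. The corollary concerns the explicit algebra of \cite{MR}, for which the correspondence principle had remained conditional.

\section{Summary and Conclusion}

The algebra of classical observables is generated by quadratic invariants, for light-like and for time-like energy-momentum. For the massless string in $3+1$ dimensions, the $3+14$ standard invariants of degree $l\le1$ used in \cite{S} need only be supplemented by quadratic invariants of helicity zero. Modulo what the lower strata generate, these are $E_2$ singlets. Their numbers satisfy $\varepsilon_2=0$, $\varepsilon_3=1$, $\varepsilon_4=0$ and $\varepsilon_l\ge\lfloor(l+3)/6\rfloor$ for odd $l$. In particular the massless algebra is not finitely generated, although the ambient Lie algebra $\fr$ is. The quantization of \cite{MR} satisfies the correspondence principle in all degrees, including the massless case.

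The exact value of $\varepsilon_l$ for general $l$ and a complete system of relations in the higher strata are not determined here.

\section*{Appendix: The Proof of Proposition~\ref{basis}}

The argument is a version of the one in the appendix of \cite{P06}. Let $L$ be the free Lie algebra on the letters, completed with respect to word length. Lie series are exactly the series without constant term which are orthogonal to shuffles of non-empty words \cite{Re}. So $R_w$ can be read as the coefficient of $w$ in $X\in L$, and $S(\fr)$ is the ring of polynomial functions on $p+L_{\ge2}$.

Let $I$ be the subring invariant under the conjugations $X\mapsto e^{\operatorname{ad}Y}X$, $Y\in L$. Since the letters generate $L$, this is the common kernel of the vector fields $X\mapsto[a,X]$. The invariant $\Z^{(K)}_w$ is a cyclic sum of coefficients of $X^K/K!$. Hence $h_P\subset I$.

Let $\xi$ be the linear part of an element of $I$. It annihilates $[p,L]$, so by (\ref{comm}) no word in $\partial_a\xi$ begins with $p$. Let $\xi_n$ be the component of $\xi$ with $n$ letters different from $p$. Then $\xi_0=0$, and (\ref{root}) gives
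\[
n\,\xi_n=\sum_{a\ne p}R_{(\partial_a\xi_n)a}\in\fg .
\]
Conversely, let $w$ be admissible and $K=|w|$. The cyclic word $p^{K-1}w$ has only one run of $K-1$ letters $p$, so $\lambda(\Z^{(K)}_{p^{K-1}w})=R_w/(K-1)!$. Thus $\lambda(h_P)=\fg$, and $\fg$ is the annihilator of $[p,L]$.

Choose a graded complement $C$ of $[p,L]$ in $L_{\ge2}$. Order by order in the word length, every point of $p+L_{\ge2}$ can be conjugated into $p+C$. Restriction therefore embeds $I$ into the ring of polynomials on $p+C$, which is $S(\fg)$. Take homogeneous elements of $h_P$ whose linear parts form a basis of $\fg$. Each restricts to its linear part plus a polynomial in basis elements of lower degree. These restrictions generate $S(\fg)$ freely. Hence the chosen invariants generate $I$ freely, and $h_P=I$. \qed

\end{document}
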